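\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\AAA}{{\mathbf A}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\rh}{{\mathrm h}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\cha}{\operatorname{char}}
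\newcommand{\tJ}{{}^{\mathrm t}\!J}

\begin{document}

\title[Stability of logarithmic tangent sheaves of determinants]
{Stability of logarithmic tangent sheaves of determinants.\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faenzi and Marchesi showed that the logarithmic tangent sheaf of the generic
determinant restricts to a bundle of principal parts on a generic quadric
surface, and that both sheaves are slope-stable in characteristic zero.
We obtain their theorem by inverting one tridiagonal matrix and counting
sections of a line bundle. The argument gives stability in every
characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\kk$ be a field and let $D\subset\PP^N$ be the zero locus of a form $F$
of degree $d$. The relations among the partial derivatives of $F$ make up the
\textit{logarithmic tangent sheaf} $\cT_D$:
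\begin{equation}\label{definition}
0\to\cT_D\to (N+1).\cO_{\PP^N}\xrightarrow{\nabla(F)}\cO_{\PP^N}(d-1).
\end{equation}
When $\cT_D$ is stable, one can study $D$ through a moduli space of sheaves.
Faenzi and Marchesi \cite{FM} established stability for determinantal
hypersurfaces by restricting $\cT_D$ to a surface $X\subset\PP^N$ on which it
becomes:
\[
\cE_{d-1}=\ker\big(\rH^0(\cO_X(d-1))\otimes\cO_X\to\cO_X(d-1)\big).
\]
They call $\cE_{d-1}$ a \textit{bundle of principal parts}; it is also known
as the syzygy bundle of $\cO_X(d-1)$.

The purpose of this note is to give a short proof of their main theorem on
the generic determinant, \cite[Theorem 5]{FM}. Stability is obtained there for
$\cha(\kk)=0$, an assumption that we do not need.

\begin{MainTheorem}\label{main:determinant}
Let $\kk$ be any field, let $n\ge2$ and $N=n^2-1$, and let $D\subset\PP^N$ be
defined by the determinant of the $n\times n$ matrix of variables. Then:
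\begin{enumerate}[label=\roman*)]
\item\label{item:resolution} sheafifying the minimal graded free resolution of
$\rH^0_*(\cT_D)$ gives:
\[
0\to\cO_{\PP^N}(-n-1)\to n^2.\cO_{\PP^N}(-2)\to
2(n^2-1).\cO_{\PP^N}(-1)\to\cT_D\to0;
\]
\item\label{item:restriction} for a generic quadric surface
$X\simeq\PP^1\times\PP^1$ in $\PP^N$, we have $\cT_D|_X\simeq\cE_{n-1}$;
\item\label{item:stable} both $\cE_{n-1}$ and $\cT_D$ are slope-stable and
simple.
\end{enumerate}
\end{MainTheorem}

We keep the strategy of \cite{FM}, namely restriction to a quadric, and
replace its two long steps.

The first is item \ref{item:restriction}. In \cite[\S\S 3.4, 3.5, 3.7]{FM} it
comes from a quadratic Lefschetz property of an Artinian Gorenstein algebra,
which rests in turn on cohomology computations on a plane blown up at
$n(n-1)$ points. We know of no other proof in the literature. Here we take
affine coordinates $x,y$ on $\PP^1\times\PP^1$ and a nilpotent Jordan block
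$J$, and use the matrix:
\[
(I-yJ)(I-x\,\tJ).
\]
Its inverse is a product of two geometric series, and one reads off that its
cofactors form a basis of $\rH^0(\cO_X(n-1))$. This is all that
\ref{item:restriction} requires, and it is the main new point of the note.

The second is stability of $\cE_{n-1}$, treated in \cite[\S 3.6]{FM} by
translating homogeneous bundles into quiver representations. Over the complex
numbers it is also a case of a result of Torres-L\'opez and Zamora
\cite[Corollary 3.4]{TZ}, who combine the technique of \cite{ELM} with
semistability theorems for syzygy bundles on curves. We follow instead the
method that Coand\u{a} \cite{Co} introduced for projective spaces, later used
on other varieties in \cite{ELM,CL,MR,JR}. It relies on a bound of Green
\cite{Gr}, whose proof takes one paragraph and is included. On the quadric,
the inequality $4ab\le(a+b)^2$ then finishes the argument.

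Item \ref{item:resolution} is the classical resolution of Gulliksen and
Neg{\aa}rd \cite{GN}, which \cite{FM} quotes. We recall its proof for
completeness, but \ref{item:restriction} and \ref{item:stable} do not use it.

The companion result on symmetric determinants, \cite[Theorem 4]{FM}, follows
from the same tools, again without restricting stability to characteristic
zero. As in \cite[\S 2]{FM}, we exclude characteristic $2$ and quote the
resolution from \cite{GT,Jo}.

\begin{MainTheorem}\label{main:symmetric}
Assume $\cha(\kk)\ne2$, let $n\ge2$ and $N=\binom{n+1}{2}-1$, and let
$D\subset\PP^N$ be defined by the determinant of the symmetric $n\times n$
matrix of variables. Then:
\begin{enumerate}[label=\roman*)]
\item sheafifying the minimal graded free resolution of $\rH^0_*(\cT_D)$
gives:
\[
0\to\tbinom n2.\cO_{\PP^N}(-2)\to(n^2-1).\cO_{\PP^N}(-1)\to\cT_D\to0;
\]
\item for a generic plane $X\subset\PP^N$, we have $\cT_D|_X\simeq\cE_{n-1}$;
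\item the sheaf $\cT_D$ is slope-stable.
\end{enumerate}
\end{MainTheorem}

Two general lemmas are proved in \S\ref{section:lemmas}, Theorem
\ref{main:determinant} in \S\ref{section:determinants} and Theorem
\ref{main:symmetric} in \S\ref{section:symmetric}. We do not revisit the
results of \cite{FM} on low dimensional singularities or on moduli spaces.

\bigskip

\noindent\textbf{Notation.} As in \cite{FM}, the symbol $m.\cE$ stands for
$\cE^{\oplus m}$, the homogeneous coordinate ring of $\PP^N$ is $R$, and
$T_D=\rH^0_*(\cT_D)$ is the kernel of $\nabla(F):(N+1).R\to R(d-1)$.
A torsion-free sheaf $\cK$ of rank $r>0$ on a smooth variety $X\subset\PP^N$
has a determinant line bundle $\det(\cK)=(\wedge^r\cK)^{**}$. Its slope
$\mu(\cK)$ is the degree of $\det(\cK)$ with respect to $\cO_X(1)$, divided by
$r$. A torsion-free sheaf $\cE$ is \textit{slope-stable} if
$\mu(\cK)<\mu(\cE)$ for all $\cK\subset\cE$ with $0<\rk(\cK)<\rk(\cE)$.

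\section{Two lemmas on stability}\label{section:lemmas}

In this section $\kk$ is algebraically closed, of any characteristic. Both
lemmas are known.

\subsection{Green's bound}

The first lemma is the form of Green's vanishing theorem
\cite[Theorem 3.a.1]{Gr} that we need. The proof is Green's evaluation at
general points (see also \cite[Lemma 1.2]{Co}), applied directly to a subsheaf
so that no Koszul complex appears.

\begin{Lemma}\label{green}
Let $\cL$ be a line bundle on a smooth irreducible projective variety $X$ and
put $W=\rH^0(\cL)$. If $\cK$ is a subsheaf of rank $r>0$ of the kernel of
$W\otimes\cO_X\to\cL$, then:
\[
\rh^0(\det(\cK)^*)\ge r+1.
\]
\end{Lemma}

\begin{proof}
Let $U\subset X$ be a dense open set on which $\cK$ is a subbundle of
$W\otimes\cO_X$. For $p\in U$, the fibre $\cK|_p\subset W$ is an
$r$-dimensional space of sections vanishing at $p$. Fix $p_0\in U$ and suppose
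$\rh^0(\det(\cK)^*)\le r$. Vanishing at a general point is a non-trivial
condition on any non-zero space of sections of a line bundle. So we can choose
$p_1,\ldots,p_r\in U$ such that no non-zero element of $\cK|_{p_0}$ or of
$\rH^0(\det(\cK)^*)$ vanishes at all of them. Evaluation at these points is a
linear map $W\to r.\kk$, which induces:
\[
\varphi:\cK\to W\otimes\cO_X\to r.\cO_X.
\]
On the fibre at $p_0$ the map $\varphi$ is injective, hence bijective. On the
fibre at $p_i$, for $1\le i\le r$, its $i$-th component is zero. Thus
$\wedge^r\varphi$ is a non-zero section of $\det(\cK)^*$ vanishing at
$p_1,\ldots,p_r$, a contradiction.
\end{proof}

\subsection{Restriction to a surface}

The second lemma is the standard way to lift stability to the ambient space,
used in \cite{FM} as well.

\begin{Lemma}\label{lift}
Let $\cT$ be a torsion-free sheaf on $\PP^N$. If its restriction to a generic
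plane, or to a generic quadric surface, is a slope-stable vector bundle, then
$\cT$ is slope-stable.
\end{Lemma}

\begin{proof}
Take $\cK\subset\cT$ with $0<\rk(\cK)<\rk(\cT)$. Saturating $\cK$ does not
lower its slope, so we may assume that $\cT/\cK$ is torsion-free. Then $\cK$,
$\cT$ and $\cT/\cK$ are locally free off a closed set $Z$ of dimension at most
$N-2$. A generic plane or quadric surface $X$ is cut out by $N-2$ generic
hypersurfaces, so $X\cap Z$ is finite. The image $\cK'$ of
$\cK|_X\to\cT|_X$ agrees with $\cK|_X$ off this finite set, so it has rank
$\rk(\cK)$ and determinant $\det(\cK)|_X$. Therefore:
\[
\deg(X)\,\mu(\cK)=\mu(\cK')<\mu(\cT|_X)=\deg(X)\,\mu(\cT).\qedhere
\]
\end{proof}

\section{Determinants}\label{section:determinants}

Here we prove Theorem \ref{main:determinant}, one item at a time. The field
$\kk$ is arbitrary unless stated otherwise.

\subsection{Basic setup}

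Fix $n\ge2$. Let $\AAA$ be the space of $n\times n$ matrices over $\kk$ and
let $I\in\AAA$ be the identity. Put $M=(x_{i,j})_{1\le i,j\le n}$ and
$F=\det(M)$. The partial derivatives of $F$ are the cofactors of $M$, that is,
the entries of the adjugate matrix $\adj(M)$. Their common zeros are the
matrices of rank at most $n-2$, which have codimension $4$ in $\AAA$ and form
the cone over $\sing(D)$.

\subsection{The resolution of $T_D$}

Consider the following vector space of dimension $2(n^2-1)$:
\[
\HH=\{(P,Q)\in\AAA\oplus\AAA\mid\trace(P)=\trace(Q)\}\,/\,\kk(I,I).
\]

\begin{Proposition}[Gulliksen--Neg{\aa}rd \cite{GN}]\label{resolution}
There is an exact sequence:
\[
0\to R(-n-1)\xrightarrow{d_4}\AAA\otimes R(-2)\xrightarrow{d_3}
\HH\otimes R(-1)\xrightarrow{d_2}\AAA\otimes R\xrightarrow{d_1}R(n-1),
\]
whose maps are:
\begin{align*}
d_4(1)&=\adj(M), & d_3(B)&=(MB,BM),\\
d_2(P,Q)&=PM-MQ, & d_1(C)&=\trace(\adj(M)C).
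\end{align*}
\end{Proposition}

\begin{proof}
This is a complex because $M\adj(M)=\adj(M)M=FI$. By the Buchsbaum--Eisenbud
criterion \cite{BE}, it is exact provided that, for $1\le i\le4$, the source
of $d_i$ has rank $\rk(d_i)+\rk(d_{i+1})$ (with $d_5=0$) and the rank of $d_i$
drops only in codimension at least $i$. So it is enough to see that
$d_1,d_2,d_3,d_4$ have ranks $1,n^2-1,n^2-1,1$ whenever $M$ is specialized to
a matrix of rank at least $n-1$ over $\bar\kk$.

For $d_1$ and $d_4$ this holds since $\adj(M)\ne0$. The ranks of $d_2$ and
$d_3$ do not change if $M$ is replaced by $gMh$ with $g,h$ invertible: replace
$B,P,Q,C$ by $h^{-1}Bg^{-1}$, $gPg^{-1}$, $h^{-1}Qh$, $gCh$. This leaves two
cases. If $M=I$, the kernel of $d_3$ is spanned by $I$ and the image of $d_2$
is the hyperplane $\trace(C)=0$. If $M=\diag(1,\ldots,1,0)$, the kernel of
$d_3$ is spanned by $\diag(0,\ldots,0,1)$ and the image of $d_2$ is the
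hyperplane $C_{n,n}=0$. (The trace condition can be met by changing $P_{n,n}$,
which does not affect $PM$.) In both cases $d_2$ and $d_3$ have rank $n^2-1$.
\end{proof}

\subsection{A tridiagonal matrix}

Let $X=\PP^1\times\PP^1$, with affine coordinates $x,y$ and
$\cO_X(1)=\cO_X(1,1)$. We identify $\rH^0(\cO_X(m))$ with the space of
polynomials of degree at most $m$ in each of $x$ and $y$. An embedding of $X$
as a quadric surface in $\PP^N$ is given by an $n\times n$ matrix $M_X$ whose
entries span $\rH^0(\cO_X(1))=\langle1,x,y,xy\rangle$. Such matrices form an
open subset of an affine space, and $\nabla(F)|_X$ is the list of cofactors of
$M_X$.

\begin{Proposition}\label{basis}
For a generic embedding, the $n^2$ cofactors of $M_X$ form a basis of
$\rH^0(\cO_X(n-1))$.
\end{Proposition}

\begin{proof}
The condition is open and $\rh^0(\cO_X(n-1))=n^2$, so we need just one $M_X$
whose cofactors span $\rH^0(\cO_X(n-1))$. Let $J\in\AAA$ have $J_{i,i+1}=1$
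for $1\le i<n$ and all other entries zero, and take:
\[
M_X=(I-yJ)(I-x\,\tJ).
\]
Its non-zero entries are $1+xy$, $-x$, $-y$ and $1$, so it defines an
embedding. Both factors are unipotent, so $\det(M_X)=1$ and:
\[
\adj(M_X)=M_X^{-1}=\Big(\sum_{k\ge0}(x\,\tJ)^k\Big)
\Big(\sum_{k\ge0}(yJ)^k\Big).
\]
The $(i,j)$ entry of this product is:
\[
c_{i,j}=\sum_{k=1}^{\min(i,j)}x^{i-k}y^{j-k}.
\]
Setting $c_{i,0}=c_{0,j}=0$, we get:
\begin{equation}\label{difference}
c_{i,j}-c_{i-1,j-1}=x^{i-1}y^{j-1},\qquad\mbox{for }1\le i,j\le n.
\end{equation}
These monomials span $\rH^0(\cO_X(n-1))$, hence so do the cofactors.
\end{proof}

Formula \eqref{difference} is an instance of the displacement identity for a
product of two triangular Toeplitz matrices, familiar in linear algebra, see
\cite{KKM}.

\begin{Example}
For $n=3$, the matrix $M_X$ and its adjugate are:
\[
\begin{pmatrix}1+xy&-y&0\\-x&1+xy&-y\\0&-x&1\end{pmatrix},\qquad
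\begin{pmatrix}1&y&y^2\\x&1+xy&y+xy^2\\x^2&x+x^2y&1+xy+x^2y^2\end{pmatrix}.
\]
\end{Example}

\subsection{Principal parts on a quadric surface}

We now apply Green's bound on $X=\PP^1\times\PP^1$.

\begin{Proposition}\label{stable}
If $\kk$ is algebraically closed, the bundle $\cE_{n-1}$ on $X$ is
slope-stable.
\end{Proposition}

\begin{proof}
The bundle $\cE_{n-1}$ has rank $n^2-1$ and determinant $\cO_X(1-n,1-n)$, so
its slope is $-2/(n+1)$. Let $\cK$ be a subsheaf of rank $r$ with
$0<r<n^2-1$. Write $\det(\cK)=\cO_X(-a,-b)$ and $s=a+b$, so that
$\mu(\cK)=-s/r$. By Lemma \ref{green} we have $a,b\ge0$ and:
\[
r\le(a+1)(b+1)-1=s+ab\le\frac{s(s+4)}4.
\]
If $s<2(n-1)$, this gives $s/r\ge4/(s+4)>2/(n+1)$. If $s\ge2(n-1)$, then
$s/r>2/(n+1)$ because $r<n^2-1$. Either way $\mu(\cK)<\mu(\cE_{n-1})$.
\end{proof}

\subsection{Proof of Theorem \ref{main:determinant}}

In Proposition \ref{resolution} we have $d_1=\nabla(F)$, so $d_2,d_3,d_4$ give
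a free resolution of $T_D$. It is minimal since all entries have positive
degree. This proves \ref{item:resolution}.

Let $X$ be a generic quadric surface. By Proposition \ref{basis}, the map
$\nabla(F)|_X$ is the evaluation map of $\cO_X(n-1)$, written in some basis of
$\rH^0(\cO_X(n-1))$. In particular $\nabla(F)$ is a surjection of vector
bundles near $X$, so taking its kernel in \eqref{definition} commutes with
restriction to $X$. Hence $\cT_D|_X\simeq\cE_{n-1}$, which is
\ref{item:restriction}.

For \ref{item:stable} we may assume that $\kk$ is algebraically closed, since
a field extension preserves destabilizing subsheaves and dimensions of
endomorphism spaces. Then $\cE_{n-1}$ is slope-stable by Proposition
\ref{stable}, and so is $\cT_D$ by \ref{item:restriction} and Lemma
\ref{lift}. Finally, slope-stable sheaves over an algebraically closed field
are simple \cite[Corollary 1.2.8]{HL}.\qed

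\section{Symmetric determinants}\label{section:symmetric}

In this section $\cha(\kk)\ne2$ and $F$ is the determinant of the symmetric
$n\times n$ matrix of variables, so that $N=(n-1)(n+2)/2$. By Goto--Tachibana
\cite{GT} and J\'ozefiak \cite{Jo}, the cofactors indexed by $i\le j$ generate
an ideal of codimension $3$ and give the last map of a minimal graded free
resolution of the quotient ring:
\[
0\to\tbinom n2.R(-n-1)\to(n^2-1).R(-n)\to\tbinom{n+1}2.R(1-n)\to R.
\]

\subsection{Proof of Theorem \ref{main:symmetric}}

The partial derivatives of $F$ are these cofactors, multiplied by $1$ or $2$.
Truncating the resolution and twisting by $n-1$ gives i).

A generic plane $X$ misses $\sing(D)$, so $\cT_D$ is locally free near $X$ and
the sequence in i) stays exact on $X$. As
$\rH^0(\cO_X(-1))=\rH^1(\cO_X(-2))=0$, we get $\rH^0(\cT_D|_X)=0$. Thus the
$\binom{n+1}2$ partial derivatives are linearly independent on $X$, hence a
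basis of $\rH^0(\cO_X(n-1))$. This gives ii).

For iii) we may take $\kk$ algebraically closed. By Lemma \ref{lift} it is
enough that $\cE_{n-1}$ be slope-stable on the plane. This is a case of
\cite[Theorem 1]{Co}, whose argument runs as follows. We have
$\mu(\cE_{n-1})=-2/(n+2)$. If a subsheaf has rank $r$ with $0<r<N$ and
determinant $\cO_X(-a)$, Lemma \ref{green} gives $a>0$ and $r\le a(a+3)/2$.
If $a<n-1$, then $a/r\ge2/(a+3)>2/(n+2)$. If $a\ge n-1$, then
$a/r>(n-1)/N=2/(n+2)$. So the subsheaf does not destabilize.\qed

\end{document}
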